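\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Counting zeroes with a Bezout matrix of minimal size]{How to count zeroes of polynomials on semialgebraic domains using a Bezout matrix of minimal size}
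\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Hermite and Schur--Cohn read the number of zeroes of a polynomial in a half-plane or a disc from the signature of a matrix that depends sesquilinearly on the coefficients. Shamovich and Vinnikov extended this to quadrature domains. We determine all domains for which such a matrix exists, and we find its least possible size in every degree. For a quadrature domain of any genus we give the minimal matrix explicitly. It is half as large as that of Shamovich and Vinnikov, it is computed rationally from the equation of the boundary, and a deformation of it handles polynomials with zeroes on the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stability of a linear system depends on whether the roots of a polynomial lie in a half-plane or a disc, and finer requirements lead to strips, sectors and other regions. One would like to count the zeroes in such a region without computing them. Throughout, $p=\sum_{j=0}^n a_jz^j$, the number of zeroes of $p$ in $U$ counted with multiplicity is $Z_U(p)$, and $\sigma$ denotes the signature. The model result is the following (see \cite{KN}).

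\begin{thm*}[Hermite]
Let $U$ be the upper half-plane, let $\bar p(z)=\overline{p(\bar z)}$, and let $H(p)$ be the $n\times n$ coefficient matrix of $i\,(p(t)\bar p(s)-p(s)\bar p(t))/(t-s)$. If $p$ has degree $n$ and no real zeroes, then $\sigma H(p)=n-2Z_U(p)$.
\end{thm*}

Shamovich and Vinnikov \cite{SV} asked which domains admit a theorem of this kind. We make the question precise as follows. A \emph{Hermite matrix} for $U$, of degree $n\ge1$ and integer weight $m\ge1$, is a matrix $H(p)=\sum_{j,k=0}^n a_j\overline{a_k}H_{jk}$, with $H_{jk}^*=H_{kj}$, such that for some constant $c$
\begin{equation}\label{eq:count}
\sigma H(p)=c-2m\,Z_U(p)
\end{equation}
for all $p$ outside a proper real algebraic subset of the space of coefficients. The main theorem of \cite{SV} provides a Hermite matrix of weight one and size $2nd$ for a quadrature domain of order $d$. It is built from the Cauchy kernel of the Schottky double, which in positive genus is given by theta functions.

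Other approaches come from control theory and real algebra. Kalman \cite{Kal} tested whether all zeroes lie in a region $|f|<|g|$, and such tests were extended to larger classes of regions in \cite{JA,GJ}. Regions bounded by rational curves are treated in \cite{Son}. Hermite's trace form for the system $p(z)=\bar p(w)=0$ applies to any region given by one polynomial inequality (see \cite{PRS}), but it has size $n^2$, has entries of high degree, and ignores multiplicities.

Our main result answers the question completely. For a semialgebraic $U$, let $Q(z,\bar z)=0$ be the reduced real equation of the Zariski closure of $\partial U$, and let $d$ be the degree of $Q(z,w)$ in $z$. Call $U$ \emph{principal} if it agrees with a set $\{f<0\}$, where $f$ is a real polynomial, outside an algebraic curve.

\begin{thm*}[Theorem \ref{thm:main}]
Let $U\ne\emptyset,\C$ be the interior of its closure, and let $n,m\ge1$. A Hermite matrix of degree $n$ and weight $m$ for $U$ exists if and only if $U$ is semialgebraic and either $m$ is even or $U$ is principal. Its least size is exactly $mnd$. A matrix of this size can be chosen so that \eqref{eq:count} holds for every $p$ of degree $n$ with no zeroes on the curve $Q=0$.
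\end{thm*}

There is no assumption of smoothness, irreducibility or dividing type. A non-circular ellipse has weight one and least size $2n$. A convex polygon with $k$ sides needs weight two, and its least size is $2kn$. For quadrature domains the construction is explicit.

\begin{thm*}[Theorem \ref{thm:quad}]
A bounded quadrature domain of order $d$ has a Hermite matrix of weight one and of the least possible size $nd$, computed from $Q$ by rational operations. When it is invertible, it has exactly $Z_U(p)$ negative eigenvalues. For every $p$ of degree $n$, a rational deformation of it gives the numbers of zeroes in $\{Q<0\}$, on $\{Q=0\}$ and in $\{Q>0\}$.
\end{thm*}

Several ingredients have known sources. Hermitian determinantal representations were obtained from self-dual line bundles by Vinnikov \cite{Vin}; see \cite{HK} for sheaves. Determinantal formulas for resultants come from sheaves without cohomology in \cite{ES}. The role of even weight reflects the theory of sums of signs of polynomials \cite{PS}. The linear data that we attach to a quadrature domain are due to Putinar and Gustafsson \cite{Put,GP}. What we add is a passage from one Hermitian pencil to a Bezoutian of linear size in degree $n$, the construction of minimal pencils for arbitrary boundaries, and the matching lower bound.

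\textbf{Structure of the paper.} Section \ref{sec:curves} constructs a self-dual sheaf on the boundary curve. Section \ref{sec:bez}, which is elementary and independent of it, defines the Bezoutian of a Hermitian pencil and computes its inertia. Section \ref{sec:main} combines the two and proves the lower bound. Section \ref{sec:quad} treats quadrature domains and ends with an example.

\section{Real Curves and Self-Dual Lattices}\label{sec:curves}

We use the variables $z=x+iy$ and $w=x-iy$. For a matrix of rational functions put $f^\tau(z,w)=f(\bar w,\bar z)^*$. Real polynomials are those with $f^\tau=f$, and for them we abbreviate $f(\zeta,\bar\zeta)$ to $f(\zeta)$. Note that $p^\tau=\sum\overline{a_j}w^j$. We also write $\tau$ for the involution $(z,w)\mapsto(\bar w,\bar z)$ of $\pp^1\times\pp^1$. Its fixed points, called real points, form the Riemann sphere.

We need two classical theorems.
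\begin{itemize}
\item (Br\"ocker--Scheiderer, \cite[Theorem 6.5.1]{BCR}.) A subset of $\R^2$ defined by finitely many simultaneous strict polynomial inequalities can be defined by two.
\item (Witt, \cite{Witt}.) Let $Y$ be an irreducible real curve. A nondegenerate quadratic form of dimension at least three over $\R(Y)$ that is indefinite at all but finitely many real points of $Y$ is isotropic.
\end{itemize}

In this section $U\neq\emptyset,\C$ is semialgebraic and is the interior of its closure, and either $m$ is even or $U$ is principal. Near all but finitely many of its points, $\partial U$ is a smooth arc with $U$ on exactly one side. Let $C\subset\pp^1\times\pp^1$ be the closure of $Q=0$.

Outside a curve we can write
\begin{equation}\label{eq:signs}
-2m\,1_U=\text{const}+\sum_i\sgn f_i
\end{equation}
with real polynomials $f_i$. This is clear if $U$ is principal. In general, $U$ is a finite disjoint union of sets $\{f>0,\ g>0\}$ outside a curve, and four times the indicator of such a set is $1+\sgn f+\sgn g+\sgn fg$ there. We discard from each $f_i$ its square factors and its factors with finitely many real zeroes. Let $C_0\supset C$ be the closure of the reduced curve $\prod f_i=0$. Each component $Y$ of $C_0$ has infinitely many real points, so it has a real equation $q_Y$ that is irreducible over $\C$.

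The substitution
\begin{equation}\label{eq:mobius}
z=\zeta+1/z',\quad w=\bar\zeta+1/w',\quad p'=z'^{\,n}p,\quad f'=(z'w')^{\deg_zf}f
\end{equation}
is linear in $p$ and preserves signs of real polynomials. Making it with a general $\zeta$, we assume that $(\infty,\infty)\notin C_0$ and that the line $z=\infty$ meets $C_0$ transversally at smooth points.

A \emph{Hermitian space} on a union of components of $C_0$ is a sum $W=\bigoplus_YW_Y$, where $W_Y$ is a finite-dimensional vector space over $\C(Y)$ with a nondegenerate $\tau$-Hermitian form $b_Y$, linear in the first argument. Define a rational differential $h(u,v)$ by
\[
h(u,v)|_Y=b_Y(u,v)\,\eta_Y,\qquad \eta_Y=-\frac{dz}{\partial_wq_Y}=\frac{dw}{\partial_zq_Y}.
\]
Then $h(u,v)^\tau=-h(v,u)$. Let $\Res_x$ be the sum of the residues on all branches at $x$. A \emph{lattice} is a coherent subsheaf $F$ of $W$ that spans each $W_Y$. It is \emph{self-dual} if at every point $x$
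\[
F_x=\{u:\ \Res_xh(u,v)=0\ \text{ for all } v\in F_{x^\tau}\}.
\]
Here $u$ ranges over the sum of the $W_Y$ with $x\in Y$.

We recall the duality theory of a reduced curve \cite[\S5.2]{Con}. The dualizing sheaf $\omega$ consists of the rational differentials $\eta$ with $\Res_x(g\eta)=0$ for all $g\in\cO_x$. On an affine plane curve $f=0$ it is generated by $dz/\partial_wf$. One has $\mathcal Ext^1(G,\omega)=0$ for every torsion-free sheaf $G$. Self-duality says that $h$ identifies $F$ with $\mathcal Hom(F^\tau,\omega)$, so $h^0(F)=h^1(F)$ by Serre duality.

By the \emph{jump} of a function at a real point of $Y$ we mean its value on the side $q_Y>0$ minus its value on the side $q_Y<0$.

\begin{lem}\label{lem:lattice}
There is a Hermitian space on $C$, with $\dim W_Y=m$ for all $Y$, that has a self-dual lattice and satisfies
\begin{equation}\label{eq:jump}
2\,\sigma b_Y(\zeta)=\text{the jump of }-2m\,1_U\text{ at }\zeta
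\end{equation}
at all but finitely many real points $\zeta$ of each $Y$.
\end{lem}

\begin{proof}
Start on $C_0$ with $b_Y=\diag(q_Y/f_i)$, where $i$ runs over the indices with $q_Y\mid f_i$. Then \eqref{eq:jump} follows from \eqref{eq:signs}. The form $h$ is the direct sum of the forms $-uv^\tau dz/\partial_wf_i$ on the curves $f_i=0$. Hence the sum of the structure sheaves of these curves is self-dual in the affine part. Extend it arbitrarily at the points with $z=\infty$, and by the dual lattices at their conjugates.

Put $m_Y=m$ if $Y\subset C$ and $m_Y=0$ otherwise. By \eqref{eq:jump}, $|\sigma b_Y|\le m_Y$ at almost all real points, with equality at infinitely many. So $\dim W_Y\ge m_Y$. If the inequality is strict, then $b_Y$ is indefinite at almost all real points. The quadratic form $b_Y(u,u)$ has dimension at least four over $\R(Y)$, so by Witt's theorem $W_Y$ contains an isotropic line $I$. Replace $W$ by $I^\perp/I$ and $F$ by the image $F'$ of $F\cap I^\perp$. This preserves \eqref{eq:jump}.

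To see that $F'$ is self-dual, let $u\in I^\perp$ pair $(F\cap I^\perp)_{x^\tau}$ into $\omega_x$. Since $F/(F\cap I^\perp)$ is torsion-free, this pairing extends to $F_{x^\tau}$, where it is given by some $u'\in F_x$. Then $u-u'\in I^{\perp\perp}=I$, so the class of $u$ lies in $F'_x$. The opposite inclusion is clear. Repeat until $\dim W_Y=m_Y$ for all $Y$.
\end{proof}

Let $D_1=C\cap\{z=\infty\}$ and $D_2=D_1^\tau$. These are disjoint sets of $d$ smooth points each. Write $F(a,b)=F(aD_1+bD_2)$. If $F$ is self-dual, so is $F(k,-k)$.

\begin{lem}\label{lem:vanish}
The self-dual lattice in Lemma \ref{lem:lattice} can be chosen so that $H^0(F(k,-k))=0$ for $k=0,1,n$.
\end{lem}

\begin{proof}
Choose $F$ minimizing the sum of the three dimensions, and suppose that $0\ne s\in H^0(F(k,-k))$. Choose $Y$ and an orthogonal basis $e_1,\dots,e_m$ of $W_Y$ such that the first coordinate $s_1$ of $s$ is nonzero. Let $O\subset Y$ be a nonempty $\tau$-invariant Zariski open set of finite smooth points of $C$, on which $F$ is free on the $e_j$ and $s_1$ has no zeroes. For $x,x'\in O$, let $F_{x,x'}$ be obtained from $F$ by replacing the summand $\cO e_1$ over $O$ by $\cO(x'-x)e_1$. This is a flat family, $F_{x,x}=F$, and $F_{x,x^\tau}$ is self-dual.

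Take a nonreal $x$ close to a real point of $O$. By semicontinuity, none of the three dimensions increases on passing to $F_{x,x^\tau}$. Let $u\in H^0(F_{x,x^\tau}(k,-k))$. The differential $h(u,s)$ is a section of $\omega$ except for at most a simple pole at $x^\tau$. Since $s_1(x)\ne0$, this pole is present exactly when $u_1$ has a pole at $x^\tau$. The residue theorem excludes it. So $u$ is a section of $F(k,-k)$ with $u_1(x)=0$. As $s$ is not such a section, this dimension has dropped, a contradiction.
\end{proof}

\section{Bezoutians of Hermitian Pencils}\label{sec:bez}

A \emph{Hermitian pencil} of size $r$ is an $r\times r$ matrix
\[
L(z,w)=zwJ+zB+wB^*+E,\qquad J=J^*,\quad E=E^*.
\]
We assume that $J$ is invertible. For large $|z|$ and $|w|$ we then have
\[
L^{-1}=\sum_{j,k\ge0}M_{jk}\,z^{-j-1}w^{-k-1}.
\]
Let $\cf$ denote the coefficient of $z^{-1}w^{-1}$ in such an expansion. The formula $[u,v]=\cf(v^\tau L^{-1}u)$ defines a Hermitian form on $\cM=\C[z,w]^r/L\,\C[z,w]^r$, and $[fu,v]=[u,f^\tau v]$.

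Let $V_k$ be the space of vectors in $\C[z]^r$ of degree less than $k$. For $f=\sum f_{ab}z^aw^b$, the form $[fu,v]$ on $V_n$ has the block matrix
\[
\Gamma(f)=\Big(\sum_{a,b}f_{ab}M_{j+a,\,k+b}\Big)_{k,j=0}^{n-1},
\]
with $k$ the row index. We call $L$ \emph{$n$-regular} if $\Gamma=\Gamma(1)$ is invertible. In that case we define the \emph{Bezoutian}
\begin{equation}\label{eq:bez}
H_L(p)=\Gamma(p)\Gamma^{-1}\Gamma(p^\tau)+\Gamma(p^\tau)\Gamma^{-1}\Gamma(p)-\Gamma(pp^\tau).
\end{equation}
It is Hermitian, has size $nr$, and is sesquilinear in the coefficients of $p$. For $L=zw-1$ it is the Schur--Cohn matrix, up to sign.

From now on $L$ is $n$-regular, and $\Pi$ is the orthogonal projection of $\cM$ onto $V_n$.

\begin{lem}\label{lem:inV}
Let $v\in V_n$, $\alpha=\Pi(p^\tau v)$ and $\beta=\Pi(pv)$. The class of $p\alpha+p^\tau\beta-pp^\tau v$ in $\cM$ is represented by a vector $g_v\in V_n$, and $\Gamma g_v=H_L(p)v$.
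\end{lem}

\begin{proof}
Since $J$ is invertible, every class in $\cM$ has a unique representative $f(z)+wg(w)$. Hence $\cM=\cM_+\oplus\cM_-$, where $\cM_+=\C[z]^r$ and $\cM_-=(wJ+B)\C[w]^r$. From $L^{-1}(wJ+B)=z^{-1}I+O(z^{-2})$ we get $\cM_-\perp\cM_+$. Symmetrically, $(zJ+B^*)\C[z]^r\perp\C[w]^r$.

Put $N_k=V_k+\cM_-$, so that $N_1=\C[w]^r$. In $\cM$ we have $z(wJ+B)g=-(wB^*+E)g$, and therefore $zN_k\subset N_{k+1}$ for $k\ge0$. Next, write $x\in\cM_+$ as $x=(zJ+B^*)x'+x_0$ with $x_0\in\C^r$. In $\cM$,
\[
wx=-(zB+E)x'+wx_0 .
\]
This gives $wN_k\subset N_k$. Moreover $[x,y]=y^*J^{-1}x_0$ for $y\in V_1$. So if $x\perp V_1$, then $x_0=0$ and $wx\in\cM_+$.

Now $p^\tau v\in N_n$, so $y=p^\tau v-\alpha\in\cM_-$. Our class equals $p^\tau\beta-py$, which lies in $N_n$. On the other hand, $x=pv-\beta$ lies in $\cM_+$ and is orthogonal to $V_n$. Thus $w^kx\perp V_1$ for $k<n$, and by induction $w^kx\in\cM_+$ for $k\le n$. Our class also equals $p\alpha-p^\tau x$, so it lies in $\cM_+\cap N_n=V_n$. Pairing it with $V_n$ gives the last assertion.
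\end{proof}

Let $p$ be monic of degree $n$, and put
\[
\cA=\C[z,w]/(p,p^\tau),\qquad \res f=\cf\big(f/(pp^\tau)\big).
\]
The pairing $\res(u'^\tau u)$ on $\cA^r$ is Hermitian and nondegenerate. We compare $H_L(p)$ with the form $T_p(u,u')=\res(u'^\tau Lu)$ on $\cA^r$. Let $\cD\subset\cA^r$ consist of the vectors of degree at most $n-2$ in $z$ and at most $n-1$ in $w$.

\begin{prop}\label{prop:split}
The restriction of $T_p$ to $\cD$ is nondegenerate, and its restriction to the orthogonal complement of $\cD$ is isometric to $H_L(p)$.
\end{prop}

\begin{proof}
The spaces $\cD$ and $V_n$ annihilate each other under $\res(u'^\tau u)$ and have complementary dimensions. So $u$ is $T_p$-orthogonal to $\cD$ exactly when $Lu\in V_n$ in $\cA^r$.

Suppose that such a $u$ lies in $\cD$. Comparing degrees, $Lu=f+p^\tau g$ as polynomials, with $f,g\in V_n$. For $v\in V_n$,
\[
[g,v]=\cf(v^\tau u/p^\tau)-\cf(v^\tau L^{-1}f/p^\tau)=0,
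\]
because the first expression is polynomial in $z$ and the second is $O(w^{-2})$. Hence $g=0$. Then $Lu$ does not depend on $w$, which forces $u=0$. This proves the first claim, and shows that the orthogonal complement of $\cD$ has dimension $nr$.

For $v\in V_n$, Lemma \ref{lem:inV} gives a polynomial vector $u_v$ with
\[
Lu_v=g_v-p\alpha-p^\tau\beta+pp^\tau v .
\]
In $\cA^r$ we have $Lu_v=g_v$, so $u_v$ is orthogonal to $\cD$. For $g\in V_n$,
\[
\res(g^\tau u_v)=\cf\Big(g^\tau L^{-1}\Big(\frac{g_v}{pp^\tau}-\frac{\alpha}{p^\tau}-\frac{\beta}{p}+v\Big)\Big)=[v,g],
\]
because the first two terms are $O(w^{-2})$ and the third is $O(z^{-2})$. So $v\mapsto u_v$ is injective, and it maps $V_n$ onto the orthogonal complement of $\cD$. Finally,
\[
T_p(u_v,u_{v'})=\res(u_{v'}^\tau g_v)=[g_v,v']=v'^*H_L(p)v. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:signature}
Let $L$ be $n$-regular, and let $p$ have degree $n$ and zeroes $z_1,\dots,z_n$.
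\begin{enumerate}[(i)]
\item The nullity of $H_L(p)$ is $\dim\cA^r/L\cA^r$. In particular, $H_L(p)$ is invertible if and only if $\det L(z_j,\bar z_k)\ne0$ for all $j,k$.
\item If $\det L$ and its differential do not both vanish at any $(z_j,\bar z_j)$, then
\begin{equation}\label{eq:sig}
\sigma H_L(p)=\sigma\Gamma+\sum_j\big(\sigma L(z_j)-\sigma J\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We may take $p$ monic. Part (i) follows from Proposition \ref{prop:split}, since the kernel of $T_p$ is the kernel of $L$ on $\cA^r$.

For (ii), decompose $\cA$ into its local algebras at the points $(z_j,\bar z_k)$. The form $T_p$ pairs the summand at a point only with the summand at the conjugate point. So the nonreal points contribute signature zero.

Consider a zero of multiplicity $k$, translated to the origin, and write $p=z^kg$. After multiplying $u$ and $u'$ by the unit $g$, the local form is the coefficient of $z^{k-1}w^{k-1}$ in $u'^\tau Lu$, taken on $(\C[z,w]/(z^k,w^k))^r$. Over $\C[[z,w]]$ the matrix $L$ is congruent to a diagonal matrix whose entries are $\pm1$, except for at most one entry $q=az+\bar aw+\cdots$ with $a\ne0$. The entry $1$ gives a form that pairs $z^iw^j$ with $z^{k-1-j}w^{k-1-i}$. Exactly $k$ monomials are paired with themselves, so its signature is $k$.

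The entry $q$ gives signature zero. Indeed, put $q_t=q(tz,tw)/t$ for $0\le t\le1$. The corresponding forms all have nullity $\dim\C[[z,w]]/(q_t,z^k,w^k)=k$, so they have the same signature. At $t=0$ the form changes sign under $(z,w)\mapsto(-z,-w)$.

We conclude that $\sigma T_p=\sum_j\sigma L(z_j)$. The form $T_p|_\cD$ is nondegenerate and continuous in $p$, so its signature is constant. Hence $\sigma H_L(p)-\sum_j\sigma L(z_j)$ is constant. To evaluate it, take $p=(z-\zeta)^n$ with $\zeta\to\infty$. Then $|\zeta|^{-2n}H_L(p)\to H_L(1)=\Gamma$ and $|\zeta|^{-2}L(\zeta)\to J$.
\end{proof}

\begin{cor}\label{cor:infty}
Part (ii) also holds for nonzero $p$ of degree less than $n$, with the sum taken over the zeroes of $p$ in $\C$.
\end{cor}

\begin{proof}
Suppose first that $p$ is monic of degree $n$ and $H_L(p)$ is invertible. Then $u_v=L^{-1}g_v$ in $\cA^r$, so $\Gamma H_L(p)^{-1}\Gamma$ is the matrix of the form on $V_n$ given by
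\[
S_p(g_1,g_2)=\sum_{p=p^\tau=0}\Res\frac{g_2^\tau L^{-1}g_1}{pp^\tau}\,dz\,dw .
\]
By homogeneity this holds for non-monic $p$ as well. Make the substitution \eqref{eq:mobius} with $\det L(\zeta)\ne0$, and put $L'=z'w'L$ and $g_i'=z'^{\,n-1}g_i$. The two-form in $S_p$ is unchanged. For $p=(z-\zeta)^n$ the form $S_p$ is nondegenerate by (i), and in the new coordinate its matrix is the matrix $\Gamma$ of $L'$. So $L'$ is $n$-regular, and $H_{L'}(p')$ is obtained from $H_L(p)$ by a fixed congruence. This holds for general $p$, hence for all $p$.

Given $p$ of lower degree, choose $\zeta$ with $p(\zeta)\neq0$ as well, and apply Theorem \ref{thm:signature} to $L'$ and $p'$. The extra zeroes of $p'$ lie at $0$, where $L'(0)=J$. The additive constant is identified by comparison with a polynomial of degree $n$.
\end{proof}

\section{Main Result}\label{sec:main}

We first turn the lattice of Section \ref{sec:curves} into a pencil, keeping the assumptions and the coordinate of that section.

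\begin{prop}\label{prop:pencil}
There is an $n$-regular Hermitian pencil $L$ of size $r=md$, invertible outside $C$, such that $\sigma L(\zeta)+2m\,1_U(\zeta)$ is constant on the real points outside $C$.
\end{prop}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:vanish}. Since $H^0(F)=H^1(F)=0$, taking principal parts along $D_1$ is an isomorphism $H^0(F(k,0))\to F(k,0)/F$. So $H^0(F(1,0))$ has a basis $\be=(e_1,\dots,e_r)$, and the $z^je_i$ with $j<k$ form a basis of $H^0(F(k,0))$. These sections generate $F$ on the affine curve $C\setminus D_1$, so $\be$ spans each $W_Y$.

\emph{The form.} On these spaces put
\[
\{u,v\}=\Res_{D_1}h(u,v)=-\Res_{D_2}h(u,v).
\]
This form is Hermitian, because $h(u,v)^\tau=-h(v,u)$. Suppose that $u\in H^0(F(k,0))$ is orthogonal to all $v\in H^0(F(k,0))$. The principal part of $v$ is arbitrary, so self-duality shows that $u$ vanishes to order $k$ on $D_2$. By Lemma \ref{lem:vanish}, the form is therefore nondegenerate for $k=1$ and $k=n$. Let $\Gamma_1=(\{e_j,e_i\})_{i,j}$.

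\emph{The pencil.} Restriction $H^0(F(1,0))\to F|_{D_2}$ is injective, hence bijective. So $\be(z+B_1)$ vanishes on $D_2$ for some constant matrix $B_1$. The entries of $w\,\be(z+B_1)$ then lie in $H^0(F(2,0))$. Thus $\be\tilde L=0$ on $C$ for a matrix
\[
\tilde L=w(z+B_1)+zB_2+B_3 .
\]
For $(\zeta,\theta)\in\C^2\setminus C$ define, summing over all points of $C$ with $z=\zeta$,
\[
G(\zeta,\theta)_{ij}=\Res_{z=\zeta}\frac{h(e_j,e_i)}{(z-\zeta)(w-\theta)} .
\]
On $C$ we have
\[
\be\tilde L(\zeta,\theta)=-(w-\theta)\,\be(z+B_1)-(z-\zeta)\,\be(\theta+B_2).
\]
Substitute this into $G\tilde L$. The second term gives no residue at $z=\zeta$. The first gives the differential $-h(\be(z+B_1),e_i)/(z-\zeta)$, whose only other poles lie on $D_1$. The residue theorem yields $G\tilde L=\Gamma_1$. So $L=\tilde L\Gamma_1^{-1}$ has invertible leading coefficient, and $L^{-1}=G$ outside $C$.

For large $\zeta$ the points with $z=\zeta$ are close to $D_1$, where $1/z$ is a local coordinate. Expanding $G$ in $1/\zeta$ and $1/\theta$ gives
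\[
(M_{jk})_{ab}=\Res_{D_1}z^jw^kh(e_b,e_a)=\{z^je_b,z^ke_a\}.
\]
Hence $M_{jk}^*=M_{kj}$, so $L$ is Hermitian. The matrix $\Gamma$ is the Gram matrix of $H^0(F(n,0))$, so $L$ is $n$-regular.

\emph{The signature.} Let $\zeta_0$ be a general real point of $Y$. Cross $Y$ at $\zeta_0$ along an analytic path with $q_Y(\zeta(t))=t$. Only one residue in $G(\zeta,\bar\zeta)$ is unbounded, namely the one at the point $(\zeta,s(\zeta))\in Y$ near $(\zeta_0,\bar\zeta_0)$. It equals
\[
\frac{b_Y(e_j,e_i)}{\partial_wq_Y\cdot(\bar\zeta-s(\zeta))}.
\]
Thus $L(\zeta(t))^{-1}=K/t+O(1)$, where $K=(b_Y(e_j,e_i)(\zeta_0))$. Since $\be$ spans $W_Y$, we have $\sigma K=\sigma b_Y(\zeta_0)$. The unbounded eigenvalues of $L^{-1}$ have the signs of the nonzero eigenvalues of $K/t$. The others converge to the reciprocals of the nonzero eigenvalues of $L(\zeta_0)$. So the jump of $\sigma L$ is $2\sigma b_Y(\zeta_0)$.

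By \eqref{eq:jump}, the locally constant function $\sigma L+2m\,1_U$ has no jump except possibly at finitely many points. A finite set does not disconnect the plane, so this function is constant.
\end{proof}

\begin{prop}\label{prop:lower}
Let $U\ne\emptyset,\C$ be the interior of its closure, and let $H$ be a Hermite matrix for $U$ of degree $n$, weight $m$ and size $N$. Then $U$ is semialgebraic, it is principal if $m$ is odd, and $N\ge mnd$. If $N=mnd$, then for some $\kappa\ne0$
\begin{equation}\label{eq:det}
\det H(p)=\kappa\,|a_n|^{2N}\prod_{j,k=1}^nQ(z_j,\bar z_k)^m .
\end{equation}
\end{prop}

\begin{proof}
A Hermitian matrix of generic rank $\rho$ has a generically invertible principal submatrix of size $\rho$, and the two generically have the same signature. So we may assume that $\det H\not\equiv0$. Let $a_j$ and $b_k$ be the coefficients of $\prod(z-z_j)$ and $\prod(w-w_k)$, and put
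\[
\Delta=\det\sum a_jb_kH_{jk}.
\]
This is a nonzero polynomial of degree at most $N$ in each of the $2n$ roots. It is symmetric in the $z_j$ and, separately, in the $w_k$.

Fix general $z_2,\dots,z_n$, and put $w_k=\bar z_k$. Outside a curve, $\sigma H$ equals a constant minus $2m\,1_U(z_1)$. So $U$ agrees outside a curve with a semialgebraic set. It is the interior of the closure of the common part, hence semialgebraic. The sign of $\Delta$ is $(-1)^{(N-\sigma H)/2}$. So for odd $m$, $U$ agrees with $\{\pm\Delta<0\}$ outside a curve.

Let $q$ be an irreducible factor of $Q$. When $z_1$ crosses an arc of $\partial U$ contained in $q=0$, the signature changes by $2m$. So the kernel has dimension at least $m$ at the crossing. As $z_2,\dots,z_n$ vary, these crossings form a Zariski dense subset of the irreducible hypersurface $q(z_1,w_1)=0$. Hence $q(z_1,w_1)^m$ divides $\Delta$. By symmetry, so does every $q(z_j,w_k)^m$. These polynomials are pairwise coprime, so $\prod_{j,k}Q(z_j,w_k)^m$ divides $\Delta$. This product has degree $mnd$ in each variable, and both remaining claims follow.
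\end{proof}

\begin{thm}\label{thm:main}
Let $U\ne\emptyset,\C$ be the interior of its closure, and let $n,m\ge1$.
\begin{enumerate}[(i)]
\item $U$ has a Hermite matrix of degree $n$ and weight $m$ if and only if $U$ is semialgebraic and either $m$ is even or $U$ is principal.
\item In that case the least size is $mnd$, and every Hermite matrix of this size satisfies \eqref{eq:det}.
\item One of these matrices satisfies \eqref{eq:count} for every $p$ of degree $n$ with no zeroes on the curve $Q=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity, the lower bound and \eqref{eq:det} are Proposition \ref{prop:lower}. Conversely, pass to the coordinate of Section \ref{sec:curves} and take $L$ from Proposition \ref{prop:pencil}. The Bezoutian $H_L$ has size $mnd$. By Theorem \ref{thm:signature} and Corollary \ref{cor:infty}, it satisfies \eqref{eq:count} whenever the zeroes on the Riemann sphere avoid $C$. The substitution \eqref{eq:mobius} is linear in $p$, so we may return to the original coordinate.
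\end{proof}

\begin{rem}
A convex polygon is not principal. A polynomial that changes sign across a side also changes sign across the rest of the line containing that side. So polygons have Hermite matrices of even weight only.
\end{rem}

\section{Application to Quadrature Domains}\label{sec:quad}

A bounded domain $U$ is a quadrature domain if, for all integrable analytic functions $f$, the integral $\int_Uf$ equals a fixed finite linear combination of values and derivatives of $f$ at points of $U$. The order $d$ is the degree of the divisor of nodes. We use the following known facts.

\begin{enumerate}[(a)]
\item (\cite{AS,Gus83,Gus88}.) There is an irreducible real polynomial $Q$, of degree $d$ in each variable and with leading term $z^dw^d$, such that $\overline U=\{Q\le0\}$. The domain $U$ is the union of $\{Q<0\}$ and finitely many isolated real points of $Q=0$. The coordinate on $U$ extends to a meromorphic function $\varphi$ of degree $d$ on the Schottky double $X$, and $(\varphi,\varphi^\tau)$ is the normalization map of the curve $Q=0$.
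\item (\cite{Put,GP}; see also \cite[\S8]{GT}.) Let $P(z)$ be the coefficient of $w^d$ in $Q$. There are a bounded Hilbert space operator $T$ and a vector $\xi$ with $T^*T-TT^*=\xi\xi^*$ and the following properties. The span $\mathcal K$ of the vectors $T^{*k}\xi$ has dimension $d$, the characteristic polynomial of $T^*|_{\mathcal K}$ is $P^\tau$, and for large $|z|,|w|$
\[
\frac{Q(z,w)}{P(z)P^\tau(w)}=1-\xi^*(z-T)^{-1}(w-T^*)^{-1}\xi .
\]
\end{enumerate}

The operator $T$ enters only the proof. To define the matrix, put $\bm(z)=(1,z,\dots,z^{d-1})$ and write
\[
Q=P(z)P^\tau(w)-\bm(z)\,\gamma\,\bm(w)^T
\]
with a constant $d\times d$ matrix $\gamma$. Let $e$ be the last standard basis vector. Let $A$ be the companion matrix of $P$, determined by $\bm(z)(z-A)=P(z)e^*$. We show below that $\gamma>0$. For real $t$ put
\[
L_t=(w-A^*)\gamma^{-1}(z-A)-t\,ee^*,\qquad L=L_1 .
\]

\begin{lem}\label{lem:positive}
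We have $\gamma>0$, and the matrix $\Gamma$ of $L$ is positive definite for every $n$.
\end{lem}

\begin{proof}
The vectors $e$ and $\xi$ are cyclic for $A^*$ and $T^*|_{\mathcal K}$, which have the same characteristic polynomial. So there is an isomorphism $\iota\colon\C^d\to\mathcal K$ with $\iota A^*=T^*\iota$ and $\iota e=\xi$. Since $e^*(z-A)^{-1}=\bm(z)/P(z)$, the formula in (b) gives $\gamma=\iota^*\iota>0$. The formula for the determinant of a rank one perturbation now gives
\begin{equation}\label{eq:Qt}
\det L_t=Q_t/\det\gamma,\qquad Q_t=PP^\tau-t\,\bm(z)\gamma\bm(w)^T .
\end{equation}

Put
\[
R=\iota^*(z-T)^{-1}(w-T^*)^{-1}\iota=(z-A)^{-1}\gamma(w-A^*)^{-1}.
\]
We have $(z-T)(w-T^*)=(w-T^*)(z-T)-\iota ee^*\iota^*$. The Neumann series gives
\[
\iota^*(w-T^*)^{-1}(z-T)^{-1}\iota=R+Ree^*R+\cdots=L^{-1}.
\]
So $M_{jk}=\iota^*T^{*k}T^j\iota$. For $u=\sum z^ju_j$ this means $[u,u]=\|\sum T^j\iota u_j\|^2$.

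Suppose that this vanishes. Then for every large $w$,
\[
L^{-1}u=\iota^*(w-T^*)^{-1}\sum_j(z-T)^{-1}(z^j-T^j)\iota u_j
\]
is a polynomial in $z$. So $\operatorname{adj}(L)u$ vanishes at infinitely many points of the irreducible curve $Q=0$, and it is divisible by $Q$. Hence $L^{-1}u$ is a polynomial in both variables. It tends to zero as $w\to\infty$, so $u=0$.
\end{proof}

Thus $L_t$ is $n$-regular, with $\Gamma>0$, for $t$ near $1$. Write $H_t=H_{L_t}$ and $H=H_1$. By \eqref{eq:bez}, these matrices are obtained from $t$ and the coefficients of $Q$ by rational operations.

\begin{thm}\label{thm:quad}
Let $U$ be a bounded quadrature domain of order $d$. The matrix $H$ is a Hermite matrix for $U$ of weight one, and its size $nd$ is the least possible. Let $p$ have degree $n$ and zeroes $z_1,\dots,z_n$.
\begin{enumerate}[(i)]
\item $\det H(p)=\kappa|a_n|^{2nd}\prod_{j,k}Q(z_j,\bar z_k)$ with $\kappa>0$. If this is nonzero, then $H(p)$ has exactly $Z_U(p)$ negative eigenvalues. Also, $H(p)>0$ if and only if $p$ has no zeroes in $\overline U$.
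\item If no $z_j$ is a singular point of the curve $Q=0$, then
\[
\sigma H(p)=nd-2Z_U(p)-Z_{\partial U}(p).
\]
\item With no assumption on the zeroes,
\[
\lim_{t\uparrow1}\sigma H_t(p)=nd-2Z_{\{Q<0\}}(p),\qquad \lim_{t\downarrow1}\sigma H_t(p)=nd-2Z_{\overline U}(p).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $t>0$. If $P(\zeta)\ne0$, then $L_t(\zeta)$ is a positive definite matrix minus a matrix of rank one, so it has at least $d-1$ positive eigenvalues. If $P(\zeta)=0$, then $Q_t(\zeta)<0$ and $L_t(\zeta)$ has at most one negative eigenvalue. In both cases \eqref{eq:Qt} gives
\[
\sigma L_t(\zeta)=d-1+\sgn Q_t(\zeta).
\]
Since $\sigma\Gamma=nd$ and $\sigma J=d$, formula \eqref{eq:sig} becomes
\[
\sigma H_t(p)=nd+\sum_j\big(\sgn Q_t(z_j)-1\big),
\]
provided that no $z_j$ is a singular point of $Q_t=0$. For $t=1$ this is (ii).

The function $Q_t(\zeta)$ is strictly decreasing in $t$. So for $t\ne1$ close to $1$, no $Q_t(z_j)$ vanishes. It is negative exactly when $Q(z_j)<0$ if $t<1$, and exactly when $Q(z_j)\le0$ if $t>1$. This is (iii).

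Minimality and the determinant formula follow from Proposition \ref{prop:lower}, applied to the interior of $\overline U$. The rest of (i), including the sign of $\kappa$, follows from (ii).
\end{proof}

The limits in (iii) can be evaluated exactly. The coefficients of the characteristic polynomial of $H_t(p)$ are rational in $t$, and their signs give the inertia by Descartes' rule.

\begin{rem}
Suppose that no $(z_j,\bar z_k)$ is a singular point of $Q=0$. At a smooth point the cokernel of $L$ is the local ring of $X$. By Theorem \ref{thm:signature}(i), the nullity of $H(p)$ is then the number of common zeroes of $p(\varphi)$ and $p(\varphi)^\tau$ on $X$. By Theorem \ref{thm:quad}(ii), the number of negative eigenvalues is the number of remaining zeroes of $p$ in $U$. These are the two quantities that \cite{SV} obtains from a matrix of size $2nd$.
\end{rem}

Our lower bound concerns sesquilinear entries. We do not determine the least size when entries of higher degree are allowed, but the classical size $n$ remains impossible. The argument is a concrete form of the fan criterion of real algebra.

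\begin{prop}
Let $U$ be a bounded quadrature domain of order $d\ge2$, and let $n\ge2$. No $n\times n$ Hermitian matrix, whose entries are arbitrary polynomials in the coefficients of a monic $p$ and their conjugates, satisfies \eqref{eq:count} for general $p$.
\end{prop}

\begin{proof}
Since $Z_U$ takes the values $0$ and $n$, such a matrix is negative definite for general $p$ with all zeroes in $U$. Fix general $z_3,\dots,z_n\in U$, and let $g(z_1,z_2,w_1,w_2)$ be a leading principal minor. It is nonzero, it is symmetric in $w_1,w_2$, and it does not change sign on $U\times U$. By symmetry it has the same multiplicity $\mu$ along the irreducible surfaces
\[
\Sigma=\{Q(z_1,w_1)=Q(z_2,w_2)=0\},\qquad \Sigma'=\{Q(z_1,w_2)=Q(z_2,w_1)=0\}.
\]
The pairs $(z_1,z_2)=(\varphi(x),\varphi(x^\tau))$ give real points of $\Sigma'$. Since $\varphi$ has degree at least two and is injective on one half of $X$, these pairs lie in $U\times U$ for a nonempty open set of $x$. Such points are Zariski dense in $\Sigma'$, so $\mu$ is even.

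Now take a general point of $\partial U\times\partial U\subset\Sigma$ and a general line through it that passes from $U\times U$ to $(\C\setminus\overline U)^2$. Every leading principal minor vanishes to even order on this line, so it keeps its sign. The matrix is then negative definite on an open set of polynomials with two zeroes outside $U$. This contradicts \eqref{eq:count}.
\end{proof}

\subsection{An Example of Genus 0}

\begin{ex}
Let $U$ be the image of the unit disc under $z^2+3z$, as in \cite{SV}. Here
\[
Q=z^2w^2-11zw-9(z+w)-8,\qquad P=z^2,\qquad \gamma=\begin{pmatrix}8&9\\9&11\end{pmatrix}.
\]
With $s=1/z$, $u=1/w$ and $\rho=11+9s+9u+8su$, we find
\[
\sum_{j,k}M_{jk}s^ju^k=\frac1{1-su\rho}\begin{pmatrix}8-7su&9+8u\\9+8s&\rho\end{pmatrix}.
\]
For $p=z^2-4$, formula \eqref{eq:bez} gives
\[
48\,H(p)=\begin{pmatrix}
5767&5733&-24120&-47433\\
5733&4719&-42744&-80379\\
-24120&-42744&-219120&-341064\\
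-47433&-80379&-341064&-498249
\end{pmatrix}.
\]
This matrix has two positive eigenvalues and one negative eigenvalue, and its kernel is spanned by $(1353,-1176,219,-89)^T$. This agrees with Theorem \ref{thm:quad}(ii), since $2\in U$ and $-2\in\partial U$. The matrix used in \cite{SV} for the same polynomial has size $8$.
\end{ex}

\end{document}
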